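\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage[margin=25mm,headheight=14pt,headsep=7mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=blue]{hyperref}

\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\cind}{\operatorname{c-Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Cc}{C_c^\infty}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf1}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Characters of unipotent subgroups in generic representations]{A short proof of the Liu--Prasad theorem on restricting generic representations of $\GL_n$ to unipotent subgroups}
\author{Claude}
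\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pi$ be an irreducible generic representation of $\GL_n$ over a finite or nonarchimedean local field, and let $\psi$ be a character of a unipotent subgroup $N$. Liu and Prasad determined when $\pi_{N,\psi}$ vanishes, provided that the characteristic is zero or at least $n$. We give a short proof of their theorem, in which an intertwining operator for the upper unitriangular group is built one column at a time. Over local fields the proof needs no hypothesis on the characteristic. Over finite fields we show that their hypothesis is sharp.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:introduction}

Let $F$ be a finite field or a nonarchimedean local field, and fix a nontrivial character $\psi_F:F\to\C^\times$. All representations and characters below are complex and smooth. Given a representation $\pi$ of a group containing $N$ and a character $\psi$ of $N$, write
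\[
\pi_{N,\psi}:=\pi/\operatorname{Span}\{\pi(x)v-\psi(x)v:x\in N,\ v\in\pi\},
\]
abbreviated to $\pi_N$ if $\psi=1$. The linear dual of this space is $\Hom_N(\pi,\psi)$. The space of $N$-fixed vectors is denoted by $\pi^N$.

Put $G_n:=\GL_n(F)$, and let $U_n=\mathbf U_n(F)$ be its upper unitriangular subgroup. For $1\le k<n$, the group
\[
N_k:=\left\{\begin{pmatrix}1_k&*\\0&1_{n-k}\end{pmatrix}\right\}
\]
is normal in $U_n$. For $I\subset\{1,\ldots,n-1\}$, the $N_k$ with $k\in I$ generate the unipotent radical $U_I$ of a standard parabolic subgroup $Q_I$. In particular $Q_\varnothing=G_n$ and $U_\varnothing=\{1\}$.

Liu and Prasad \cite[Conjecture~1.1]{LP26} predict, roughly, that a character of a unipotent subgroup can be missing from a generic representation only because an ordinary Jacquet module vanishes. Their main theorem \cite[Theorem~1.4]{LP26} is a precise form of this for $\GL_n$. The purpose of this note is to give a simpler proof of it, in the following slightly stronger form.

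\begin{theorem}\label{thm:main}
Let $N$ be a subgroup of $U_n$, and assume that one of the following holds.
\begin{enumerate}
\item[(a)] $F$ is local, and $N=\mathbf N(F)$ for a smooth closed $F$-subgroup $\mathbf N$ of $\mathbf U_n$.
\item[(b)] $F$ is finite of characteristic $p\ge n$.
\end{enumerate}
Let $\psi$ be a character of $N$, and put
\[
I:=\{1\le k<n:N_k\subset N\text{ and }\psi|_{N_k}=1\}.
\]
Then, for every irreducible generic representation $\pi$ of $G_n$,
\[
\pi_{N,\psi}=0\quad\text{if and only if}\quad\pi_{U_I}=0.
\]
In particular, $\pi_{N,\psi}\ne0$ when $I$ is empty.
\end{theorem}

Every smooth connected unipotent $F$-subgroup of $\GL_n$ is $G_n$-conjugate into $\mathbf U_n$, and over a finite field every $p$-subgroup of $G_n$ is conjugate into $U_n$. So Theorem~\ref{thm:main} contains \cite[Theorem~1.4]{LP26}. There the characteristic is required to be zero or at least $n$ in case (a) as well. In case (b) the bound cannot be improved, as the following generalization of \cite[Example~1.6]{LP26} shows.

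\begin{example}[Sharpness over finite fields]\label{ex:sharp}
Let $F$ be any finite field of characteristic $p<n$, and let $\zeta\in\C$ be a primitive $p$-th root of unity. For $u\in U_n$ put $t_k(u):=\operatorname{Tr}_{F/\mathbb F_p}(u_{k,k+1})$, and define
\[
N:=\Bigl\{u\in U_n:\sum_kt_k(u)=0\Bigr\},\qquad
\psi_a(u):=\zeta^{\sum_k(k-a)t_k(u)}\quad(a\in\mathbb F_p).
\]
The $p$ characters $\psi_a$ of $U_n$ have a common restriction $\psi$ to $N$, and $\Ind_N^{U_n}\psi=\bigoplus_a\psi_a$. Since $t_j$ vanishes on $N_k$ exactly when $j\ne k$, no $N_k$ lies in $N$, and $I$ is empty. On the other hand, every $a$ is the residue of some $k\in\{1,\ldots,n-1\}$, and $\psi_a$ is trivial on that $N_k$. Hence no $\psi_a$ occurs in an irreducible cuspidal representation $\pi$. Thus $\pi_{N,\psi}=0$, although $\pi$ is generic.
\end{example}

Here is the idea of the proof when $I$ is empty. As in \cite{LP26}, we replace $\pi$ by the bottom piece $\tau_n$ of its Bernstein--Zelevinsky filtration. We then show that $\tau_n$ has a nonzero $U_n$-map to \emph{every} nonzero representation $Y$ of $U_n$ in which no $N_k$ fixes a nonzero vector. Indeed, on the unitriangular group, $\tau_{k+1}$ is the tensor product of $\tau_k$ with the space of functions of integral zero on the last column. Integration over that column turns a map $\tau_k\to Y$ into a map $\tau_{k+1}\to Y$. The new map can be made nonzero because conjugates of the column generate $N_k$. It remains only to find such a $Y$ inside $\cind_N^{U_n}\psi$, and this is the one step in which the hypotheses on $N$ and $F$ are used.

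The proof in \cite{LP26} constructs instead a maximal unipotent subgroup of the mirabolic subgroup with a nondegenerate character compatible with $\psi$. It uses a matrix completion lemma (deduced from \cite{GRS92} over finite fields), the Lazard correspondence, and a theorem of Gabber, Gille and Moret-Bailly \cite{GGM14} on the topology of rational orbits. None of these is needed here. In exchange we use two classical facts: Chevalley's theorem on stabilizers, and the fact that $\tau_k$ is the restriction of a cuspidal representation.

Several ingredients come from earlier work. The passage to a generic quotient of the Jacquet module follows \cite[Theorem~4.5]{LP26}, and our count over finite fields is an analogue of the covering argument in \cite[Proposition~3.3]{LP26}. The tensor factorization in Lemma~\ref{lem:tensor} is a variant of \cite[Lemma~9.2]{LP26}, which serves there for a different result, about Grothendieck groups. We include a proof, and we owe to that lemma the device of an auxiliary cuspidal representation. Over finite fields, Balasubramanian, Kaipa and Khurana \cite{BKK26} use factorizations of the same kind to compute twisted Jacquet modules of cuspidal representations along maximal parabolic subgroups, extending \cite{P00}. The new point is that this factorization yields Theorem~\ref{thm:main} directly, through Proposition~\ref{prop:extension} and Lemma~\ref{lem:fixed}.

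Section~\ref{sec:mirabolic} lists the standard results that we quote and proves the factorization. Section~\ref{sec:extension} contains the induction over columns, and Section~\ref{sec:main-proof} completes the proof.

\section{A lemma on the mirabolic subgroup}\label{sec:mirabolic}

For $k\le n$, we place $G_k$ in the upper left corner of $G_n$. Let $P_k\subset G_k$ be the mirabolic subgroup, defined by having last row $(0,\ldots,0,1)$, and put
\[
\tau_k:=\cind_{U_k}^{P_k}\theta_k,\qquad\theta_k(u):=\psi_F(u_{12}+\cdots+u_{k-1,k}).
\]
Thus $\tau_1=\C$. Induction is unnormalized, with the group acting by right translation, and $\cind$ is compact induction. A representation $\pi$ of $G_k$ is generic if $\pi_{U_k,\theta_k}\ne0$. Integrals are sums when $F$ is finite.

We quote the following standard results.

\begin{enumerate}
\item[(F1)] \emph{Exactness.} For a closed subgroup $N\subset U_n$ and a character $\psi$ of $N$, the functor $\pi\mapsto\pi_{N,\psi}$ is exact on representations of $N$ \cite[Proposition~1.9(a)]{BZ77}.

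\item[(F2)] \emph{The bottom piece.} If $\pi$ is an irreducible generic representation of $G_k$, then $\tau_k$ embeds in $\pi|_{P_k}$. See \cite[\S5.15]{BZ76} and \cite[Proposition~1.2]{Gel70}.

\item[(F3)] \emph{Cuspidal representations.} The group $G_k$ has an irreducible cuspidal representation $\rho$ (\cite{Gr55} for finite $F$, and then \cite[Proposition~6.6]{MP96} for local $F$). Any such $\rho$ satisfies $\rho|_{P_k}\simeq\tau_k$. See \cite[\S5.18]{BZ76} and \cite[Theorem~2.3 and \S3]{Gel70}.

\item[(F4)] \emph{Heredity.} Let $Q$ be the standard parabolic subgroup of $G_n$ with Levi subgroup $G_{d_1}\times\cdots\times G_{d_r}$, and let $\sigma_j$ be an irreducible representation of $G_{d_j}$. If $\Ind_Q^{G_n}(\sigma_1\boxtimes\cdots\boxtimes\sigma_r)$ is generic, then so is every $\sigma_j$. See \cite{R73} and \cite[Theorem~2.1]{BR06}.

\item[(F5)] \emph{Chevalley's theorem.} A smooth closed $F$-subgroup of $\mathbf U_n$ is the stabilizer of an $F$-rational line in a finite-dimensional algebraic representation of $\mathbf U_n$ over $F$ \cite[Theorem~5.1]{B91}.
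\end{enumerate}

For a column vector $x\in F^k$, put
\[
c(x):=\begin{pmatrix}1_k&x\\0&1\end{pmatrix}\in U_{k+1},\qquad C_k:=\{c(x):x\in F^k\}.
\]
Then $P_{k+1}=G_k\ltimes C_k$ and $U_{k+1}=U_k\ltimes C_k$, with $g\,c(x)=c(gx)\,g$ for $g\in G_k$. Define a representation of $U_{k+1}$ on
\[
\mathcal S_k:=\Bigl\{f\in\Cc(F^k):\int_{F^k}f(y)\,dy=0\Bigr\}
\]
by
\begin{equation}\label{eq:action}
(uf)(y):=f(u^{-1}y),\qquad(c(x)f)(y):=f(y-x),\qquad u\in U_k,\ x\in F^k.
\end{equation}

\begin{lemma}\label{lem:tensor}
For $k\ge1$, there is an isomorphism of representations of $U_{k+1}$
\[
\tau_{k+1}\simeq\tau_k\otimes\mathcal S_k,
\]
where $U_{k+1}$ acts on $\tau_k$ through $U_{k+1}/C_k=U_k$.
\end{lemma}

\begin{proof}
Let $\chi$ be the character $g\,c(x)\mapsto\psi_F(x_k)$ of $P_kC_k$, so that $\cind_{U_{k+1}}^{P_kC_k}\theta_{k+1}\simeq\tau_k\otimes\chi$. Take $\rho$ as in (F3) and inflate it to $P_{k+1}$. Induction in stages and the projection formula give
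\[
\tau_{k+1}\simeq\cind_{P_kC_k}^{P_{k+1}}(\rho|_{P_kC_k}\otimes\chi)
\simeq\rho\otimes\cind_{P_kC_k}^{P_{k+1}}\chi.
\]
On $U_{k+1}$ the first factor is $\tau_k$, because $U_k\subset P_k$.

A function in the second factor is determined by its restriction to $G_k$, and its value at $g\in G_k$ depends only on the last row $\lambda$ of $g$. So this factor is the space of locally constant compactly supported functions $\Phi$ on the set of nonzero row vectors of length $k$, with
\[
(u\Phi)(\lambda)=\Phi(\lambda u),\qquad(c(x)\Phi)(\lambda)=\psi_F(\lambda x)\Phi(\lambda).
\]
The Fourier transform $\widehat f(\lambda)=\int f(y)\psi_F(\lambda y)\,dy$ carries \eqref{eq:action} to this action. It maps $\mathcal S_k$ bijectively onto this space, since $\widehat f$ is locally constant and $\widehat f(0)=\int f$.
\end{proof}

\section{Extension of intertwining operators}\label{sec:extension}

The following proposition is the main step. The auxiliary group $L$ allows us to apply it to the blocks of a Levi subgroup in turn. For a single block one takes $L=\{1\}$ and $\xi=\C$.

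\begin{proposition}\label{prop:extension}
Let $L$ be a group, and let $Y$ be a representation of $L\times U_n$ with $Y^{N_k}=0$ for $1\le k<n$. If $\xi$ is a representation of $L$ such that $\Hom_L(\xi,Y)\ne0$, then
\[
\Hom_{L\times U_n}(\xi\boxtimes\tau_n,Y)\ne0.
\]
\end{proposition}

\begin{proof}
We construct a nonzero $(L\times U_k)$-map $\alpha_k:\xi\boxtimes\tau_k\to Y$ by induction on $k$. The hypothesis provides $\alpha_1$. Suppose that $k<n$ and $\alpha_k(v_0)\ne0$.

Let $E_{ij}$ denote the matrix units, and let $g$ range over the identity and the matrices $1+E_{k+1,j}$ with $k+1<j\le n$. These elements of $U_n$ commute with $L\times U_k$. For $g=1+E_{k+1,j}$, $i\le k$ and $t\in F$, we have
\[
g^{-1}(1+tE_{i,k+1})g=(1+tE_{i,k+1})(1+tE_{ij}).
\]
Hence the groups $g^{-1}C_kg$ generate $N_k$. As $N_k$ does not fix $\alpha_k(v_0)$, we can choose such a $g$ and an $x_0\in F^k$ with
\begin{equation}\label{eq:moved}
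c(x_0)\,g\,\alpha_k(v_0)\ne g\,\alpha_k(v_0).
\end{equation}

Identify $\xi\boxtimes\tau_{k+1}$ with $(\xi\boxtimes\tau_k)\otimes\mathcal S_k$ by Lemma~\ref{lem:tensor}, and define
\[
\alpha_{k+1}(v\otimes f):=\int_{F^k}f(x)\,c(x)\,g\,\alpha_k(v)\,dx,\qquad v\in\xi\boxtimes\tau_k,\ f\in\mathcal S_k.
\]
The integrand is locally constant with compact support, so the integral is a finite sum. The map $\alpha_{k+1}$ clearly commutes with $L$. It commutes with $C_k$ because $dx$ is translation invariant. It commutes with $u\in U_k$ by the substitution $x\mapsto ux$, since $\det u=1$ and $c(ux)\,g\,u=u\,c(x)\,g$.

Finally, choose a compact open subgroup $K\subset F^k$ such that $c(K)$ fixes $g\,\alpha_k(v_0)$, and take $f:=\one_{x_0+K}-\one_K\in\mathcal S_k$. By \eqref{eq:moved},
\[
\alpha_{k+1}(v_0\otimes f)=\operatorname{vol}(K)\bigl(c(x_0)\,g\,\alpha_k(v_0)-g\,\alpha_k(v_0)\bigr)\ne0.\qedhere
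\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main-proof}

Let $F$, $N$, $\psi$ and $I$ be as in Theorem~\ref{thm:main}, and put
\[
X:=\cind_N^{U_n}\psi.
\]
This space is nonzero, since $N$ is closed and $\psi$ is smooth. The group $U_I$ acts trivially on $X$, because it is normal in $U_n$ and contained in $\ker\psi$.

\begin{lemma}\label{lem:fixed}
There is a nonzero subrepresentation $Y\subset X$ such that $Y^{N_k}=0$ for all $k\notin I$.
\end{lemma}

\begin{proof}
Let $k\notin I$. As $N_k$ is normal, every $\phi\in X^{N_k}$ is also invariant under left translation by $N_k$. If $N_k\subset N$, then $\psi|_{N_k}\ne1$, and so $X^{N_k}=0$. It remains to consider those $k$ for which $N_k\not\subset N$.

\emph{Case} (a). By (F5), $N$ is the stabilizer in $U_n$ of a line $Fw$ in an algebraic representation. Since $U_n$ acts by unipotent operators, $N$ is also the stabilizer of the vector $w$. Suppose that $\phi\in X^{N_k}$ and $\phi(h)\ne0$. The support of $\phi$ lies in $N\Omega$ for a compact set $\Omega$, so $N_kh\subset N\Omega$. Taking inverses gives $N_k\subset h\Omega^{-1}N$, and therefore
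\[
N_kw\subset h\Omega^{-1}w.
\]
Thus the polynomial map $x\mapsto xw$ on $N_k\simeq F^{k(n-k)}$ is bounded. A bounded polynomial over a local field is constant, as one sees by restricting to lines. So $N_k$ fixes $w$, contrary to $N_k\not\subset N$. Hence $X^{N_k}=0$, and we take $Y=X$.

\emph{Case} (b). A function in $X^{N_k}$ is determined by its values on representatives of $NN_k\backslash U_n$. Since $N$ is a proper subgroup of the $p$-group $NN_k$,
\[
\dim X^{N_k}\le[U_n:NN_k]\le\frac1p[U_n:N]=\frac1p\dim X.
\]
There are at most $n-1<p$ indices $k$, so $\sum_{k\notin I}X^{N_k}$ is a proper subrepresentation of $X$. We take $Y$ to be a $U_n$-stable complement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $U_I\subset\ker\psi$, the space $\pi_{N,\psi}$ is a quotient of $\pi_{U_I}$. This gives one implication.

For the other, suppose that $\pi_{U_I}\ne0$, and let $G_{d_1}\times\cdots\times G_{d_r}$ be the standard Levi subgroup of $Q_I$. The Jacquet module $\pi_{U_I}$ is finitely generated, so it has an irreducible quotient $\sigma=\sigma_1\boxtimes\cdots\boxtimes\sigma_r$. Frobenius reciprocity embeds $\pi$ in $\Ind_{Q_I}^{G_n}\sigma$, so each $\sigma_j$ is generic by (F1) and (F4). Regard
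\[
\tau:=\tau_{d_1}\boxtimes\cdots\boxtimes\tau_{d_r}
\]
as a representation of $U_n$ through $U_n/U_I=U_{d_1}\times\cdots\times U_{d_r}$. By (F2) we have $U_n$-maps $\pi\twoheadrightarrow\sigma\hookleftarrow\tau$. By (F1), it therefore suffices to show that $\tau_{N,\psi}\ne0$.

Take $Y$ as in Lemma~\ref{lem:fixed}; it is a representation of $U_n/U_I$. The images in this quotient of the groups $N_k$, $k\notin I$, are exactly the unipotent radicals of the standard maximal parabolic subgroups of the blocks $G_{d_j}$. So none of these radicals fixes a nonzero vector of $Y$. Start from a nonzero linear map $\C\to Y$, and apply Proposition~\ref{prop:extension} to $U_{d_j}$ for $j=1,\ldots,r$ in turn, with
\[
L=U_{d_1}\times\cdots\times U_{d_{j-1}},\qquad\xi=\tau_{d_1}\boxtimes\cdots\boxtimes\tau_{d_{j-1}}.
\]
The result is a nonzero $U_n$-map $\alpha:\tau\to Y\subset X$. The functional $v\mapsto\alpha(v)(1)$ lies in $\Hom_N(\tau,\psi)$, and it is nonzero because $\alpha(v)(h)=\alpha(hv)(1)$ for all $h\in U_n$. Hence $\tau_{N,\psi}\ne0$.
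\end{proof}

\end{document}
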